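\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem*{problem*}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\hT{\widehat{\mathbb{T}}}
\def\e{\varepsilon}
\def\vp{\varphi}

\begin{document}
\title{Rigidity of conjugacies for\\ derived-from-expanding endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a strongly transitive $C^r$ ($r\ge2$, $r=\infty$ or $r=\omega$) partially hyperbolic endomorphism of the 2-torus, homotopic to an expanding linear map $A$ with irrational eigenvalues. We prove that either $f$ is expanding, or every H\"older conjugacy from $f$ to another such map is a $C^r$ diffeomorphism. If $f$ preserves area, is strong volume expanding, or has property SH, then either $f$ is conjugate to $A$, or every topological conjugacy is $C^r$. We also prove a rigidity theorem for maps with a heterodimensional cycle, on any closed manifold and without partial hyperbolicity.
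\end{abstract}

\section{Introduction}
In 1969, Shub \cite{Shub} showed that homotopic expanding maps are topologically conjugate. The conjugacy is H\"older, and in general it is not smooth. Maps which are only homotopic to an expanding map are called derived-from-expanding. They may have saddles and still be robustly transitive. Pujals proposed to classify the robustly transitive ones on $\TT^2$, as a model for derived-from-Anosov diffeomorphisms of $\TT^3$ (see \cite{AR,Yu}).

\begin{definition}
A local diffeomorphism $f$ of $\TT^2$ is a \emph{partially hyperbolic endomorphism} if $Df$ maps a continuous cone field strictly into itself and expands the vectors in it.
\end{definition}

Such a map has an invariant center bundle $E^c$, and an unstable direction for each backward orbit. It is \emph{special} if the unstable direction depends only on the point. Andersson and Ranter \cite{AR} and Yu \cite{Yu} found conditions under which a special map is conjugate to its linear part, and Yu obtained smoothness of the conjugacy when $E^c$ is $C^1$. However, most maps are not special, and a map with a saddle is never conjugate to an expanding linear part. So the classification requires comparing two nonlinear maps.

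\begin{problem*}
When are two derived-from-expanding partially hyperbolic endomorphisms conjugate, and how regular is the conjugacy?
\end{problem*}

We answer this for H\"older conjugacy among all strongly transitive maps with irrational linear part. For topological conjugacy we answer it under any one of three standard hypotheses.

Throughout, $A$ is a linear endomorphism of $\TT^2$ with irrational eigenvalues $|\lambda_u|>|\lambda_c|>1$, and $r\in\{2,3,\dots,\infty,\omega\}$. A \emph{conjugacy} from $f$ to $g$ is a homeomorphism $\vp$ with $\vp f=g\vp$. It is \emph{H\"older} if $\vp$ and $\vp^{-1}$ are. A map is \emph{strongly transitive} if the forward images of each nonempty open set cover the manifold, or equivalently if every point has dense preimages.

\begin{theorem}\label{holder}
Let $f,g$ be $C^r$ partially hyperbolic endomorphisms of $\TT^2$. Suppose that $f$ is homotopic to $A$, transitive and not expanding. Then every H\"older conjugacy from $f$ to $g$ is a $C^r$ diffeomorphism on an open dense set. If $f$ is strongly transitive, it is a $C^r$ diffeomorphism of $\TT^2$.
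\end{theorem}

Following Pujals and Sambarino \cite{PS}, we say that $f$ has \emph{property SH} if there are $C,\nu>1$ such that each unstable arc of length one contains a point $z$ with
\begin{equation}\label{SH}
\|Df^n|_{E^c(f^mz)}\|\ge C^{-1}\nu^n\qquad\text{for all }m,n\ge0.
\end{equation}

\begin{theorem}\label{top}
Let $f,g$ be $C^r$ partially hyperbolic endomorphisms of $\TT^2$, with $f$ homotopic to $A$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $f$ is strongly transitive and preserves Lebesgue measure;
\item[(b)] $f$ is strongly transitive and has property SH;
\item[(c)] $f$ is strong volume expanding, i.e., $|\det Df|>|\lambda_u|$ everywhere.
\end{enumerate}
Then either $f$ is conjugate to $A$, or every conjugacy from $f$ to $g$ is a $C^r$ diffeomorphism.
\end{theorem}

Condition (c) is $C^1$-open and holds for every map with constant Jacobian. Neither theorem assumes genericity, closeness to $A$, or any equality of periodic data. Equality of all the multipliers is a consequence.

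We now recall the closest earlier results. Gogolev and Rodriguez Hertz \cite{GRH} proved smoothness of the conjugacy between very non-algebraic expanding maps with the same Jacobians at periodic points. For non-invertible Anosov maps of $\TT^2$, Gu and Shi \cite{GS} proved that every conjugacy is smooth along stable leaves, and is smooth if the periodic Jacobians agree. Gu and Xia \cite{GX} studied semi-conjugacies in the same non-expanding homotopy classes. In our setting the center direction is not uniformly hyperbolic, and unstable leaves have no evident topological description. The main step is to show that a conjugacy preserves them nevertheless.

Heterodimensional cycles are known to carry moduli of conjugacy \cite{LT}, in the spirit of Palis \cite{Palis}. For non-invertible maps, a single cycle can force the whole conjugacy to be smooth.

\begin{definition}
A \emph{cycle} of a local diffeomorphism $f$ is a pair $(p,z)$. Here $p$ is a hyperbolic periodic point with one-dimensional stable manifold, $z\in W^u_{\rm loc}(p)$, and there are $C>0$, $\rho<1$ with $\|(Df^n(f^mz))^{-1}\|\le C\rho^n$ for all $m,n\ge0$.
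\end{definition}

For example, $z$ may be a preimage of a repelling periodic point. A \emph{$d$-web} on a $d$-manifold is given locally by an unordered set of $d$ codimension-one foliations in general position.

\begin{theorem}\label{general}
Let $f,g$ be $C^\infty$ local diffeomorphisms of a closed connected manifold $M$ of dimension $d\ge2$. Suppose that $f$ is strongly transitive and has a cycle. Let $\vp$ be a conjugacy from $f$ to $g$ which is H\"older, or which sends this cycle to a cycle of $g$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\vp$ is a $C^\infty$ diffeomorphism;
\item[(ii)] $f$ preserves a $C^\infty$ foliation of dimension between $1$ and $d-1$, or a $C^\infty$ $d$-web.
\end{enumerate}
If $M=\TT^2$ and the linear part of $f^2$ has no real eigenvalue, then (i) holds.
\end{theorem}

\begin{remark}\label{example}
Define an analytic area-preserving diffeomorphism $\psi(x,y)=(X,Y)$ of $\TT^2$ by
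$$x=X-\tfrac{3}{8\pi}\sin 2\pi X\cos 2\pi y,\qquad Y=y-\tfrac{3}{8\pi}\cos 2\pi X\sin 2\pi y .$$
Then $\partial X/\partial x>0$ and $D\psi(0)={\rm diag}(4,\frac14)$. For large $N$, the map $\left(\begin{smallmatrix}N&1\\1&2\end{smallmatrix}\right)\circ\psi$ is partially hyperbolic, satisfies (c), and has a saddle at $0$. So on a $C^1$-open set around it, topological and smooth conjugacy coincide.

Irrationality is needed in Theorem \ref{holder}. Consider the product of a circle covering with a neutral fixed point and a stronger expanding circle map. Changing the second factor gives non-smooth H\"older conjugacies. Products also show that (ii) cannot be removed from Theorem \ref{general}. We do not know whether strong transitivity alone suffices in Theorem \ref{top}.
\end{remark}

On $\TT^2$, Theorems \ref{holder} and \ref{top} combine into the following classification.

\begin{theorem}[Main Theorem]\label{main}
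Let $f,g$ be strongly transitive $C^r$ partially hyperbolic endomorphisms homotopic to $A$.
\begin{enumerate}
\item[(1)] They are H\"older conjugate if and only if both are expanding or they are $C^r$ conjugate.
\item[(2)] If $f$ satisfies (a), (b) or (c), they are topologically conjugate if and only if both are conjugate to $A$ or they are $C^r$ conjugate.
\end{enumerate}
\end{theorem}

Sections 3.1 and 3.2 show that H\"older and topological conjugacies, respectively, preserve unstable leaves. Section 3.3 deduces smoothness, and Section 3.4 proves Theorem \ref{general}.

Several ideas come from earlier work. Proposition \ref{minimal} adapts the transversality argument of Avila, Crovisier and Wilkinson \cite{ACW}. For expanding maps its conclusion has been announced, with a crossing argument attributed to Potrie; see the account in \cite{CS}. Lemma \ref{web} is a form of Dufour's rigidity of webs \cite{DJ}. The use of matching functions follows \cite{GRH}.

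\section{Preliminary}
Until Section 3.4, $f$ is a $C^r$ partially hyperbolic endomorphism homotopic to $A$, with a lift $\tilde f$. We write $|I|$ for the length of an arc, and $C,c$ for positive constants which may change from line to line.

There is a unique continuous $\tilde h:\RR^2\to\RR^2$ which commutes with integer translations and satisfies $\tilde h\tilde f=A\tilde h$ \cite{Shub}. It descends to the semi-conjugacy $h$. In eigencoordinates we write $\tilde h=(h^u,h^c)$, and $m=(m_u,m_c)$ for $m\in\ZZ^2$.

\begin{proposition}\label{structure}
The bundle $E^c$ is tangent to an invariant foliation whose lifted leaves are the level sets of $h^u$. The function $h^u$ is strictly monotone along curves tangent to the cone field, with increment bounded below on arcs of length one. The function $h^c$ maps each center leaf monotonically onto $\RR$, and center arcs with images of bounded length have uniformly bounded length.
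\end{proposition}

\begin{proof}
By \cite[Theorem B]{HH}, a partially hyperbolic endomorphism without a periodic center annulus has an invariant center foliation and is leaf conjugate to its linear part. There is no periodic annulus, because $A$ has no rational eigendirection. The $u$-coordinate of a lifted leaf conjugacy is at bounded distance from a linear function, and satisfies the functional equation of $h^u$ up to an additive constant. So it is an affine function of $h^u$. This gives the first two statements, with uniformity by compactness. It also shows that long center arcs have distant endpoints.

If $\tilde hx=\tilde hy$, the orbits of $x$ and $y$ stay at bounded distance. So the center arc between them has iterates of bounded length, and $\tilde h$ collapses it. Hence $h^c$ is monotone on center leaves. The rest follows because $\tilde h-{\rm id}$ is bounded.
\end{proof}

Let $\hT$ be the space of backward orbits $\hat x=(x,x_{-1},\dots)$, with shift homeomorphism $\hat f$ and projection $\pi\hat x=x$. Continuing the inverse branches of $f$ along $\hat x$ gives a copy of the universal cover in $\hT$, the \emph{plane} of $\hat x$. Each plane is foliated by center leaves and by unstable leaves. Unstable leaves depend continuously on $\hat x$ and have bounded curvature (see \cite{QXZ,CS}). By Proposition \ref{structure}, an unstable leaf meets each center leaf of its plane exactly once.

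Let $u_t\hat x$ be the point of the unstable leaf of $\hat x$ at which $h^u$ has increased by $t$. Then $u_t$ is a continuous flow on $\hT$, it permutes center leaves, and
$$\hat f u_t=u_{\lambda_ut}\hat f .$$
A \emph{lamination} will mean a nonempty closed set $K\subset\hT$ invariant under $\hat f^{\pm1}$ and the flow.

Every open subset of $\hT$ contains a set $\hat f^k\pi^{-1}U$ with $U$ open. So a closed $\hat f^{\pm1}$-invariant set with full projection equals $\hT$. In particular, if $f$ is transitive and $K\ne\hT$ is a lamination, then $\pi K$ is nowhere dense.

Put $J_n(x)=\|Df^n|_{E^c(x)}\|$, and let $J^u_n(\hat x)$ be the derivative along the unstable leaf. There are $\kappa<1<\mu$ with $J_n\le C\kappa^nJ^u_n$ and $J^u_n\ge c\mu^n$. The function $\log J_1$ is $\alpha$-H\"older for some $\alpha>0$. We use two standard distortion estimates.
\begin{enumerate}
\item[(D1)] If $\hat f^n\hat y=u_t\hat f^n\hat x$ with $|t|\le L$, then for $j\le n$ the ratios $J_j(y)/J_j(x)$ and $J^u_j(\hat y)/J^u_j(\hat x)$ are bounded by a constant depending only on $L$.
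\item[(D2)] If $\sum_{j<n}(\e J_j(x))^\alpha$ is small, then $J_n/J_n(x)$ is close to $1$ on the center arc of radius $\e$ about $x$, uniformly in $n,\e,x$.
\end{enumerate}
If each point has $J_n>1$ for some $n$, then $f$ is expanding by compactness. Hence
\begin{equation}\label{star}
f\text{ is not expanding}\ \Longrightarrow\ \text{some }x_*\text{ has }J_n(x_*)\le1\text{ for all }n.
\end{equation}

Let $\vp$ be a conjugacy from $f$ to a $C^r$ partially hyperbolic endomorphism $g$. After conjugating $g$ by a linear automorphism, we may assume that $\vp$ is homotopic to the identity. Take $\tilde g=\tilde\vp\tilde f\tilde\vp^{-1}$. Its semi-conjugacy is $\tilde h\tilde\vp^{-1}$, so $\vp$ preserves center leaves. Primes will denote the objects attached to $g$.

\begin{lemma}\label{source}
There are $n\ge1$ and $m\in\ZZ^2$ such that $G=\tilde f^{-n}(\cdot+m)$ and $G'=\tilde g^{-n}(\cdot+m)$ have globally attracting hyperbolic fixed points $q$ and $\tilde\vp q$. Moreover $\tilde h^{-1}\tilde h(q)=\{q\}$.
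\end{lemma}

\begin{proof}
Choose $R$ so that $h^c$ varies by at most $R-1$ along $\{u_t\hat x:0\le t\le1\}$, for both $f$ and $g$. For $y\in\TT^2$, take the linear center segment of radius $R|\lambda_c|^{-n}$ about $y$. Let $\ell_n(y)$ be the sum of the lengths of its preimages under the two semi-conjugacies. Integrating first along center lines and using Proposition \ref{structure}, we get $\int\ell_n\,dy\le C|\lambda_c|^{-n}$.

Fix $1<\nu<|\lambda_c|$. For the natural extension of Lebesgue measure, almost every backward $A$-orbit $(y_{-n})$ satisfies $\sum\nu^n\ell_n(y_{-n})<\infty$ and returns arbitrarily close to $y_0$. Fix such an orbit and a lift $\tilde y$ of $y_0$. Choose $m_n\in\ZZ^2$ so that $A^{-n}(\tilde y+m_n)$ is a lift of $y_{-n}$ closest to $\tilde y$, and put $G_n=\tilde f^{-n}(\cdot+m_n)$.

Let $I$ be the $\tilde h$-preimage of the center segment of radius $R$ about $\tilde y$. Then $|G_nI|\le C\nu^{-n}$. These lengths decay exponentially, so distortion is bounded and the center derivative of $G_n$ on $I$ is at most $C\nu^{-n}$. By (D1) the same holds on $Q=\tilde h^{-1}(\tilde y+[-1,1]^2)$.

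For a large close return time $n$, the contraction $A^{-n}(\cdot+m_n)$ has its fixed point $y_*$ in the square $\tilde y+[-1,1]^2$. Then $G=G_n$ maps the center arc $\tilde h^{-1}(y_*)\subset Q$ onto itself and contracts it. So this arc is a point $q$, which is a hyperbolic sink. It attracts every $x$, because $\tilde h(G^kx)\to y_*$ and $\tilde h$ is proper. The same argument applies to $g$ with the same $n$.
\end{proof}

Two unstable leaves in $\RR^2$ \emph{cross} if one of them has points strictly on both sides of the other. This relation is preserved by $\tilde f$.

\begin{lemma}\label{line}
Let $W\subset\RR^2$ be an unstable leaf. If for infinitely many $n\ge0$ the leaf $\tilde f^nW$ crosses none of its integer translates, then $\tilde h(W)$ is a straight line.
\end{lemma}

\begin{proof}
The set $\tilde h(W)$ is the graph of a function $\psi$ of the $u$-coordinate. It satisfies $|\psi(a)-\psi(b)|\le C_1(1+|a-b|)$, with $C_1$ independent of $W$. It suffices to show that if $W$ crosses none of its translates, then $\psi$ is within a uniform constant of an affine function. Indeed, applying this to $\tilde f^nW$ puts $\psi$ within $C|\lambda_c|^{-n}$ of an affine function.

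The functions $\psi_m(a)=\psi(a-m_u)+m_c$ are totally ordered by $\le$. Choose a basis $e,e'$ of $\ZZ^2$ with $|e_u|\le1$ and $e_c\ge2C_1+1$. Then $1\le\psi_e-\psi\le C$. So for each $j\ge0$ there is $m(j)\in je'+\ZZ e$ with $\psi\le\psi_{m(j)}\le\psi_e$, and we take $m(0)=0$.

The steps $m(j+1)-m(j)$ are uniformly bounded, because $|\psi_{e'+ke}-\psi_{e'}|\ge|k|$. The $m(j)$ are distinct and $|m(j)_c|\le C(1+|m(j)_u|)$, so $|m(j)_u|\to\infty$. Thus the numbers $\pm m(j)_u$ are $C$-dense in $\RR$. It follows that for every $s$ the function $\psi(\cdot+s)-\psi$ has uniformly bounded oscillation. So $\psi-\psi(0)$ is a continuous quasimorphism of $\RR$ with uniformly bounded defect, and is uniformly close to a linear function.
\end{proof}

A \emph{matching triple} at $x$ for a homeomorphism $\vp$ consists of real-valued $C^r$ submersions $Y$ near $x$ and $Y'$ near $\vp x$, and a homeomorphism $\sigma$ between intervals, such that $Y'\circ\vp=\sigma\circ Y$.

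\begin{lemma}\label{web}
Let $(Y_i,Y_i',\sigma_i)$, $0\le i\le d$, be matching triples at a point $x$ of a $d$-manifold. Suppose that at $x$ the forms $dY_1,\dots,dY_d$ are independent and $dY_0=\sum c_i\,dY_i$ with $c_1c_2\ne0$. Then on some nonempty open set near $x$, both $\sigma_1$ and $\sigma_2$ are $C^r$ diffeomorphisms.
\end{lemma}

\begin{proof}
The $C^r$ map $(Y'_1,\dots,Y'_d)$ is a local homeomorphism. By Sard's theorem it is a chart on an open dense set, and we move $x$ there. Write $Y_0=F(Y_1,\dots,Y_d)$ and $Y_0'=\Phi(Y_1',\dots,Y_d')$. The function $\Phi$ is strictly monotone in its first two variables. Moving $x$ again, we may assume that the partial derivatives $F_1,F_2,\Phi_1,\Phi_2$ do not vanish. Freezing the other variables gives
$$\sigma_0(F(a,b))=\Phi(\sigma_1(a),\sigma_2(b)).$$
The monotone function $\sigma_0$ is differentiable almost everywhere. Given $a$, choose $b$ so that $\sigma_0$ is differentiable at $F(a,b)$. The implicit function theorem then shows that $\sigma_1$ is differentiable at $a$. So $\sigma_1$ is differentiable everywhere, likewise $\sigma_2$, and hence $\sigma_0$. Differentiating in $a$ and in $b$ gives
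$$\dot\sigma_1(a)=\dot\sigma_2(b)\,\frac{F_1}{F_2}(a,b)\,\frac{\Phi_2}{\Phi_1}(\sigma_1(a),\sigma_2(b)).$$
For fixed $b$ this is an ordinary differential equation with $C^{r-1}$ right side (analytic if $r=\omega$). So $\sigma_1$ is $C^r$. It is not constant, so $\dot\sigma_2(b)\ne0$ and $\dot\sigma_1$ never vanishes. The same holds for $\sigma_2$.
\end{proof}

\section{Proof of main theorem}
Let $\hat\vp$ be the map induced by $\vp$ on backward orbits, and put
$$w_t=u_{-t}\,\hat\vp^{-1}\,u'_t\,\hat\vp,\qquad \Lambda=\{\hat x: w_t\hat x=\hat x\text{ for all }t\}.$$
Thus $\Lambda$ is the union of those unstable leaves which $\hat\vp$ maps to unstable leaves of $g$. It is either empty or a lamination. Each $w_t$ preserves every center leaf, and
\begin{equation}\label{w}
w_t=\hat f^n\,w_{t\lambda_u^{-n}}\,\hat f^{-n}.
\end{equation}
Let $d_c$ be the distance along center leaves. The quantity $\Delta(\tau)=\sup\{d_c(\hat x,w_t\hat x):\hat x\in\hT,\ |t|\le\tau\}$ tends to $0$ with $\tau$. Our first goal is to prove that $\Lambda=\hT$.

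\subsection{H\"older conjugacy}
\begin{proposition}\label{holderleaves}
If $f$ is transitive and not expanding, and $\vp$ is H\"older, then $\Lambda=\hT$.
\end{proposition}

\begin{proof}
By uniform expansion, $u_t$ and $u'_t$ move points by at most a positive power of $|t|$, up to a constant. Hence $\Delta(\tau)\le C\tau^\theta$ for small $\tau$ and some $\theta>0$. Let $x$ have a dense forward orbit, and take $\hat x$ above it.

Suppose first that for each $\delta>0$ some center arc centered at $x$ has all its iterates shorter than $\delta$. By \eqref{w}, $d_c(\hat f^n\hat x,w_t\hat f^n\hat x)\to0$ for each $t$. So $\Lambda$ contains the $\omega$-limit set of $\hat x$, which is $\hT$.

Otherwise there is $\delta>0$ such that every center arc centered at $x$ has an iterate of length at least $\delta$. The same is then true at each point of the orbit of $x$. Fix $\e>0$ with $2\e<\theta\log|\lambda_u|$. Decrease $\delta$ so that $\log J_1$ varies by at most $\e$ on sets of diameter $\delta$.

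Given $N$, by \eqref{star} some point $x'$ of the orbit has $J_n(x')\le2$ for all $n\le N$. Let $I$ be the center arc of length $\delta e^{-\e N}/4$ centered at $x'$. By induction, $|f^nI|\le2e^{\e n}|I|<\delta$ for $n\le N$. Let $n>N$ be the first time with $|f^nI|\ge\delta$. On the whole of $I$ we have
$$J_n\le e^{\e n}\,|f^nI|/|I|\le Ce^{2\e n}.$$
Lift $I$ to any plane, and let $\hat y$ be in the middle third of $\hat f^nI$. Then $\hat f^{-n}\hat y$ is at distance at least $ce^{-2\e n}$ from the ends of $I$. For fixed $t$ and large $N$ this exceeds $\Delta(|t\lambda_u^{-n}|)$, so \eqref{w} gives
$$d_c(\hat y,w_t\hat y)\le Ce^{2\e n}|t|^\theta|\lambda_u|^{-\theta n}\longrightarrow0\qquad(N\to\infty).$$
A limit of these middle thirds is a nontrivial center arc contained in $\Lambda$. The unstable leaves through it fill an open subset of a plane. So $\pi\Lambda$ has interior, and $\Lambda=\hT$.
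\end{proof}

\subsection{Topological conjugacy}
\begin{lemma}\label{nonempty}
If $h$ is not injective, then $\Lambda\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $I$ be a nontrivial center arc collapsed by $h$, lifted to a plane. Then $|\hat f^nI|\le C$ for all $n$. Cut $I$ into $k$ equal pieces, and choose $n$ with $\Delta(k|\lambda_u|^{-n})<|I|/2k$. Some piece has an $n$-th image of length at most $C/k$. By \eqref{w}, the image $\hat x_k$ of its midpoint satisfies $d_c(\hat x_k,w_t\hat x_k)\le C/k$ for $|t|\le k$. Any limit point of $(\hat x_k)$ belongs to $\Lambda$.
\end{proof}

We will show that $\hT$ is the only lamination. Say that SH holds \emph{on $K$} if, with uniform constants, each arc $\{\pi u_t\hat x:|t|\le1\}$ with $\hat x\in K$ contains a point satisfying \eqref{SH}. By invariance of $K$, the bound $1$ may be replaced by any other positive number.

\begin{lemma}\label{hyp}
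Under (a), (b) or (c), $f$ is strongly transitive and SH holds on every lamination $K\ne\hT$.
\end{lemma}

\begin{proof}
We first show that (c) implies strong transitivity, by an area estimate in the spirit of \cite{AR}. Let $B\subset\RR^2$ be a small box made of center arcs through an unstable arc $\gamma$. If $\tilde h$ collapses all these center arcs, then $\tilde f^nB$ stays within bounded distance of $\tilde f^n\gamma$. So it has area at most $C|\lambda_u|^n$, contrary to (c). Hence the interior of $B$ contains a whole fiber of $\tilde h$, and so contains $\tilde h^{-1}V$ for some nonempty open $V$. Then $\tilde f^nB\supset\tilde h^{-1}A^nV$, which projects onto $\TT^2$ for large $n$.

Under (b) there is nothing more to prove. Assume (a) or (c). We claim that
\begin{equation}\label{unb}
\sup_{n\ge1}\max_{|t|\le1}J_n(\pi u_t\hat x)=\infty\qquad\text{for all }\hat x\in K.
\end{equation}
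Otherwise all the $J_n$ are bounded by one constant on such an arc $\gamma$. Given $\e>0$, take $\delta$ so small that $\log J_1$ varies by at most $\e$ on sets of diameter $\delta$. Let $S_n$ be the union of the center arcs of radius $c\delta e^{-\e n}$ about points of $\gamma$, with $c$ small. Then $S_n$ has area at least a constant times $e^{-\e n}$, and $f^jS_n$ stays within $\delta$ of $f^j\gamma$ for $j\le n$. Under (c), this contradicts the growth of area in $\RR^2$ when $\e$ is small.

Under (a), fix a ball $U$ at positive distance from $\pi K$, and $m$ with $\bigcup_{j=1}^mf^jU=\TT^2$. Every point has an $m$-th preimage which visits $U$ at one of the times $0,\dots,m-1$. The weights $|\det Df^m|^{-1}$ of the $m$-th preimages of a point add up to $1$, and they are bounded below by some $c_0>0$. So the set of points avoiding $U$ for $km$ steps has area at most $(1-c_0)^k$. For small $\delta$ this set contains $S_{km}$, a contradiction when $\e$ is small. This proves \eqref{unb}.

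Let $C_0$ be the constant of (D1) for $L=|\lambda_u|/(|\lambda_u|-1)$. By \eqref{unb} and compactness, each $\hat x\in K$ admits $|t|\le1$ and a uniformly bounded $n\ge1$ with $J_n(\pi u_t\hat x)>2C_0$. Starting from any $\hat x_0\in K$, use these choices to define $\hat x_{k+1}=\hat f^{n_k}u_{t_k}\hat x_k$. Put $t=\sum_kt_k\lambda_u^{-(n_0+\dots+n_{k-1})}$, so that $|t|\le L$. By (D1), the orbit of $\pi u_t\hat x_0$ expands $E^c$ by at least $2$ on each of the successive blocks of lengths $n_k$. So this point satisfies \eqref{SH}.
\end{proof}

The next lemma says that a short center arc can be carried along a long unstable arc without changing its shape, even if its points have different backward orbits.

\begin{lemma}\label{carry}
Given $L,\eta>0$, for all small $\e$ and all $\hat x\in\hT$ there is $n$ with the following properties. Write $y_t=\pi u_{t\lambda_u^{-n}}\hat y$ for $\hat y\in\hT$. Then for $|t|\le L$:
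\begin{enumerate}
\item[(1)] $\sum_{j\le n}(\e J_j(x_t))^\alpha\le\eta$;
\item[(2)] if $y$ is on the center leaf of $x$ at signed distance $s\in[-\e,\e]$, then $y_t$ is on the center leaf of $x_t$ at signed distance within $\eta\e$ of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_n=\{\pi u_\tau\hat x:|\tau|\le L|\lambda_u|^{-n}\}$. Fix $\eta_1$ much smaller than $\eta$, and take the least $n$ with $|\gamma_n|\le\eta_1\e$. Then $n\to\infty$ as $\e\to0$, uniformly in $\hat x$. By (D1), $|\gamma_n|\ge c|\gamma_{n-1}|\ge c\eta_1\e$. Domination and (D1) give
$$\e J_j(x_t)\le C\e\kappa^j\,|f^j\gamma_n|/|\gamma_n|\le C\eta_1^{-1}\kappa^j\mu^{j-n}.$$
This proves (1) for small $\e$.

Since $E^c$ is uniformly continuous, the center arcs of radius $2\e$ about $x$ and $x_t$ differ by $O(\eta_1\e)+o(\e)$. The unstable leaf of $\hat y$ is uniformly transverse to them. So it meets the second arc within $O(\eta_1\e)+o(\e)$ of $y$, and the intersection point is $y_t$. This proves (2).
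\end{proof}

\begin{proposition}\label{minimal}
If $f$ is strongly transitive and SH holds on a lamination $K$, then $K=\hT$.
\end{proposition}

\begin{proof}
Suppose not. Then $P=\pi K$ is closed, forward invariant and nowhere dense. We show that $P$ is uniformly porous along center leaves, and yet contains long approximate arithmetic progressions.

\emph{Step 1. There is $b>0$ such that for all small $\e$, the center arc of radius $\e$ about any $x\in P$ contains a subarc of length $b\e$ disjoint from $P$.}

Fix a small $\delta$, and let $\eta<\delta^\alpha$ be chosen later. Apply Lemma \ref{carry} with $L=2$ to a point $\hat x\in K$ above $x$. Choose $|t|\le1$ such that $f^nx_t$ satisfies \eqref{SH}. Let $N>n$ be the first time with $\e J_N(x_t)\ge\delta$. Then $\sum_{j<N}(\e J_j(x_t))^\alpha\le C\delta^\alpha$.

For $|t'-t|\le|\lambda_u|^{n-N}$, let $I_{t'}$ be the center arc of radius $\e/2$ about $x_{t'}$. By (D1) and (D2), $f^N$ has distortion at most $2$ on $I_{t'}$, and $\e J_N(x_{t'})$ is comparable to $\delta$. The points $f^Nx_{t'}$ fill an unstable arc of definite length. So the arcs $f^NI_{t'}$ cover a ball whose radius depends only on $f$ and $\delta$.

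Since $P$ is nowhere dense, this ball contains a ball of uniform radius which misses $P$. Pulling back, some $I_{t'}$ contains a subarc of length $2b\e$ disjoint from $P$, with $b$ independent of $\eta$. Take $\eta<b/4$. If $y\in P$ and $\hat y\in K$ is above it, then $y_{t'}\in P$. So Step 1 follows from Lemma \ref{carry}(2).

\emph{Step 2. There are $L,\beta>0$ such that for each $\hat x\in K$, some translate of its leaf passes at center distance at least $\beta$ on both sides of the arc $\{u_t\hat x:|t|\le L\}$.}

Suppose that a leaf $W$ of $K$ has no forward iterate crossing one of its own translates. By Lemma \ref{line}, $h(P)$ contains a line and all its $A$-images. The directions of these lines converge to the irrational unstable direction of $A$, so $h(P)=\TT^2$. The point $q$ of Lemma \ref{source} and all its preimages are whole fibers of $h$, so they lie in $P$. They are dense, which is a contradiction.

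Let $K_j$ be the set of $\hat x\in K$ such that the leaf of $\hat f^j\hat x$ crosses one of its translates. These sets are open in $K$, increase with $j$, and cover $K$. So $K=K_j$ for some $j$. As $\hat f^jK=K$, every leaf of $K$ crosses a translate. Compactness gives $L$ and $\beta$.

\emph{Step 3. For all $k\ge0$ and $\eta>0$ there are $s\in(0,\eta)$ and points $y^0,\dots,y^k\in P$ on an oriented center arc, such that the signed distance from $y^0$ to $y^i$ is within $\eta s$ of $is$.}

The case $k=0$ is trivial. Take such points for $k$, with an accuracy $\eta'$ which we let tend to $0$. Lift them to $K$. Apply Lemma \ref{carry} to $\hat y^0$, with $L$ from Step 2, accuracy $\eta'$ and $\e=(k+1)s$; here $s$ may be taken as small as we like. Put $D(t)=J_n(y^0_t)$.

By that lemma and (D2), for $|t|\le L$ the points $f^ny^i_t\in P$ lie at signed distances $(i+o(1))sD(t)$ from $f^ny^0_t=\pi u_t\hat f^n\hat y^0$. Moreover $sD(t)=o(1)$. The signed center distance from $u_t\hat f^n\hat y^0$ to the translate given by Step 2 is continuous in $t$, and takes values beyond both $\beta$ and $-\beta$. So it equals $(k+1)sD(t)$ for some $t$. This translate projects into $P$ and supplies one more point of the progression, which completes the induction.

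For large $k$ and small $\eta$, Step 3 contradicts Step 1 at the middle point of the progression.
\end{proof}

\subsection{Differentiable and analytic conjugacy}
\begin{proposition}\label{smooth}
Suppose that $f$ is transitive and not expanding, and that $\Lambda=\hT$. Then $\vp$ is a $C^r$ local diffeomorphism on a nonempty open set $\Omega$ with $f^{-1}\Omega=\Omega$.
\end{proposition}

\begin{proof}
Take $n,G,q$ from Lemma \ref{source}. The eigenvalues $\nu_c,\nu_u$ of $DG(q)$ satisfy $1>|\nu_c|>|\nu_u|$. Let $\ell$ be an affine function with $\ell(q)=0$ whose differential is an eigenfunctional for $\nu_c$. Define
$$Y=\lim_{k\to\infty}\nu_c^{-k}\,\ell\circ G^k=\ell+\sum_{k\ge0}\nu_c^{-k-1}R\circ G^k,\qquad R=\ell\circ G-\nu_c\ell .$$
The function $R$ vanishes to second order at $q$. So on compact sets $R\circ G^k$ is $O(\rho^{2k})$ in each finite $C^j$ norm with $j\le r$, for any $\rho>|\nu_c|$. If $r=\omega$, this holds on a complex neighborhood of $q$. Thus $Y:\RR^2\to\RR$ is a $C^r$ submersion with $Y\circ G=\nu_cY$.

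Near $q$ the kernel of $dY$ lies in the unstable cone. By invariance, $\ker dY$ is everywhere the unstable direction of the plane of the periodic backward orbit of $q$. So $Y$ is strictly monotone on center leaves, and its level sets are the unstable leaves of that plane. Define $Y'$ in the same way for $G'$. Since $\Lambda=\hT$, there is a homeomorphism $\sigma$ of $\RR$ with
$$Y'(\tilde\vp x+m)=\sigma(Y(x+m))\qquad\text{for all }x\in\RR^2,\ m\in\ZZ^2 .$$
For $x\in\TT^2$, let $E(x)$ be the set of lines $\ker dY(\tilde x)$, where $\tilde x$ runs over the lifts of $x$. Then $Df^nE(x)\subset E(f^nx)$.

\emph{Case 1. Some $E(x)$ has at least three elements.} Lemma \ref{web} applies to three translates of $(Y,Y',\sigma)$. So in suitable $C^r$ charts, $\vp$ is a product of two $C^r$ diffeomorphisms of intervals. The set $\Omega$ where $\vp$ is a $C^r$ local diffeomorphism is therefore nonempty. It satisfies $f^{-1}\Omega=\Omega$, because $f$ and $g$ are $C^r$ local diffeomorphisms. It remains to exclude the other two cases.

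\emph{Case 2. The largest cardinality of $E(x)$ is two.} On some open set, $E$ consists of two continuous line fields at a definite angle. By transitivity this set contains a recurrent point $x$ of $f^n$. We have $E(f^{nk}x)=Df^{nk}E(x)$. By domination the angle between these two lines tends to $0$, a contradiction.

\emph{Case 3. Each $E(x)$ has one element.} This is the special case; compare \cite[Section 3.2]{Yu}. Now $Y(x+m)=\tau_m(Y(x))$ for commuting $C^2$ diffeomorphisms $\tau_m$ of $\RR$. By Lemma \ref{line}, $\tilde h$ maps the level sets of $Y$ to lines. Their slopes are bounded, and applying $G$ multiplies them by $(\lambda_u/\lambda_c)^n$. So the slopes vanish. Hence $h^c=\chi\circ Y$ for a continuous monotone $\chi$ with $\chi\circ\tau_m=\chi+m_c$.

Thus $\tau_{(0,1)}$ induces a $C^2$ diffeomorphism of the circle $\RR/\langle\tau_{(1,0)}\rangle$, and $\chi$ semi-conjugates it to a rotation. The rotation number is a quadratic irrational, so it is of bounded type. By Denjoy theory \cite{Herman}, $\chi$ is a homeomorphism and the atoms of the $k$-th dynamical partition are exponentially small in $k$. The atoms for the rotation have length at least $c^k$, so $\chi^{-1}$ is locally H\"older. Therefore $|I|\le C|h(I)|^\theta$ for all short center arcs $I$ and some $\theta>0$.

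Take $\e<\theta\log|\lambda_c|$ and a small $\delta$. Let $I$ be the center arc of length $\delta e^{-\e k}$ about the point $x_*$ of \eqref{star}. As in Proposition \ref{holderleaves}, $|f^kI|\le\delta$. So $|h(I)|\le C|\lambda_c|^{-k}$, and $\delta e^{-\e k}\le C|\lambda_c|^{-\theta k}$. This is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{holder}, \ref{top} and \ref{main}]
The set $\Omega$ of Proposition \ref{smooth} is dense if $f$ is transitive, and equals $\TT^2$ if $f$ is strongly transitive. With Proposition \ref{holderleaves} this proves Theorem \ref{holder}.

In Theorem \ref{top}, suppose that $f$ is not conjugate to $A$. Then $h$ is not injective and $f$ is not expanding. By Lemma \ref{nonempty}, $\Lambda$ is a lamination. Lemma \ref{hyp} and Proposition \ref{minimal} show that $f$ is strongly transitive and $\Lambda=\hT$. So Proposition \ref{smooth} applies.

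Theorem \ref{main} follows, by exchanging $f$ and $g$ if necessary and using Shub's theorem for two expanding maps.
\end{proof}

\subsection{Conjugacy without partial hyperbolicity}
From now on $f,g,\vp$ are as in Theorem \ref{general}, $(p,z)$ is the cycle, and $r=\infty$. In the next two statements we may replace $f$ and $g$ by iterates. So we assume that $p$ is fixed. Put $z_n=f^nz$ and $z_n'=\vp z_n$. We also assume that the inverse branch sending $z_{n+1}$ to $z_n$ is a $\rho$-contraction on $B(z_{n+1},\delta)$, with $\rho<1$ and $\delta$ independent of $n$.

\begin{lemma}\label{cyclemap}
If $\vp$ is H\"older, then $(\vp p,\vp z)$ is a cycle of $g$.
\end{lemma}

\begin{proof}
Let $\theta$ be a H\"older exponent of $\vp$. Suppose that $Dg(\vp p)$ has an eigenvalue of modulus one. For any $\e>0$, a center manifold contains points at distance $ce^{-\e n}$ from $\vp p$ which stay near $\vp p$ for $n$ steps forward and backward. Their $\vp$-preimages are exponentially close to the hyperbolic point $p$, at a rate independent of $\e$. This contradicts H\"older continuity. So $\vp p$ is hyperbolic, and its stable dimension is one by topological invariance.

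The $k$-step inverse branches of $g$ along $(z'_n)$ map balls of a fixed radius to sets of diameter at most $C\rho^{\theta k}$. Let $a_k$ be the supremum of the norms of their derivatives at the centers. This sequence is submultiplicative. We must show that $\chi=\lim\frac1k\log a_k$ is negative.

Suppose that $\chi\ge0$. Then $e^{\chi k}\le a_k\le Ce^{(\chi+\e)k}$. Take a branch which nearly realizes $a_k$, and a displacement of size $s=e^{-(\chi+4\e)k}$ in the most expanded direction. By induction, after $i\le k$ steps the displacement is at most $Ce^{(\chi+\e)i}s$, and it differs from its linear approximation by at most $Cke^{2(\chi+\e)i}s^2$. After $k$ steps the linear term is at least $\frac12e^{-4\e k}$ and the error is at most $Cke^{-6\e k}$. For small $\e$ this contradicts the bound $C\rho^{\theta k}$.
\end{proof}

\begin{proposition}\label{triple}
If $(\vp p,\vp z)$ is a cycle of $g$, then $\vp$ has a matching triple at some point.
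\end{proposition}

\begin{proof}
Passing to a further iterate, we assume that the stable eigenvalues $\lambda$ at $p$ and $\lambda'$ at $\vp p$ are positive. We also assume that the inverse branches of $g$ along $(z'_n)$ are $\rho$-contractions. We may take $z$ as close to $p$ as we like.

\emph{Step 1. Distance to the unstable manifold.} Choose coordinates $(v,s)\in\RR^{d-1}\times\RR$ at $p$ with $W^u_{\rm loc}=\{s=0\}$ and $W^s_{\rm loc}=\{v=0\}$. Put $a(v)=\partial_s(s\circ f)(v,0)$, and multiply $s$ by the smooth function $\prod_{j\ge1}\lambda/a(f^{-j}v)$. Then $s\circ f=\lambda s\,(1+O(s))$. The limit $S=\lim\lambda^{-j}s\circ f^j$ is a coordinate on $W^s_{\rm loc}$ which linearizes $f$. Define $s',S'$ similarly for $g$. The map $S'\vp S^{-1}$ extends to a homeomorphism $\sigma$ of $\RR$ with $\sigma(\lambda t)=\lambda'\sigma(t)$. We claim that if $w_i$ converges to a point of $W^u_{\rm loc}$ and $k_i\to\infty$, then
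\begin{equation}\label{asym}
\lambda^{-k_i}s(w_i)\to t\quad\Longrightarrow\quad(\lambda')^{-k_i}s'(\vp w_i)\to\sigma(t).
\end{equation}

Shifting $k_i$ by a constant, we may assume that $|t|$ is small. Then the first $k_i$ backward iterates of $w_i$ stay in the chart, and their $v$-coordinates contract. Along a subsequence, $x_i=f^{-k_i}w_i$ converges to some $x\in W^s_{\rm loc}$. For $j\le k_i$ we have
$$\lambda^{-k_i}s(w_i)=\lambda^{-j}s(f^jx_i)\,(1+O(\lambda^j)).$$
Letting $i\to\infty$ and then $j\to\infty$ gives $t=S(x)$. The same computation for $g$ gives the limit $S'(\vp x)=\sigma(t)$, which proves \eqref{asym}. It follows that $|s'(\vp w)|$ is comparable to $|s(w)|^\beta$ for $w$ near $z$, where $\lambda'=\lambda^\beta$.

\emph{Step 2. Compactness of the blow-ups.} Let $F_n$ and $F'_n$ be the inverse branches of $f^n$ and $g^n$ which send $z_n$ to $z$ and $z'_n$ to $\vp z$. On balls of a fixed small radius about $z_n$ and $z'_n$, put $Y_n=s\circ F_n$ and $Y'_n=s'\circ F'_n$. Let $\|\cdot\|_k$ be the $C^k$ norm on these balls. Take smaller balls $V_n$ about $z_n$, of a fixed radius, such that $\vp V_n$ lies well inside the domain of $Y'_n$. Put
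$$M_n=\sup_{V_n}|Y_n|,\qquad M'_n=\sup_{\vp V_n}|Y'_n|.$$
By Step 1, $M'_n$ is comparable to $M_n^\beta$.

We claim that for each $\vartheta>0$ and each large $k$ there are $m$ and $C$ with
\begin{equation}\label{LY}
\|Y_{j+m}\|_k\le\vartheta^m\|Y_j\|_k+CM_j\qquad\text{for all }j.
\end{equation}
Choose $D$ with $\rho^{D+1}<\vartheta$, and let $k>D$. In exponential charts write $Y_j=T+R$, where $T$ is the Taylor polynomial of degree $D$ at $z_j$. We have $Y_{j+m}=Y_j\circ F$, where $F$ is a composition of $m$ contractions, so that $\|F\|_k\le C_k\rho^m$. The chain rule gives
$$\|R\circ F\|_k\le C_k\rho^{m(D+1)}\|Y_j\|_k,$$
which is at most $\frac12\vartheta^m\|Y_j\|_k$ for large $m$. The norm $\|T\circ F\|_k$ is bounded by a constant times the $C^D$ norm of $Y_j$ on $V_j$. By interpolation it is at most $\frac12\vartheta^m\|Y_j\|_k+CM_j$. This proves \eqref{LY}. The same inequality holds for $Y'_j$ and $M'_j$, because $\vp V_j$ contains a ball of fixed radius about $z'_j$.

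The norm of $dY_n(z_n)$ decays at most exponentially, and $\|Y_n\|_2$ is bounded. So $B^nM_n\to\infty$ for some $B>1$. Hence infinitely many $n$ satisfy $M_j\le B^{n-j}M_n$ for all $j\le n$. For these $n$ we also have $M'_j\le CB^{\beta(n-j)}M'_n$. Iterating \eqref{LY} with $\vartheta\max(B,B^\beta)<1$, we obtain along this subsequence
$$\|Y_n\|_k\le C_kM_n,\qquad\|Y'_n\|_k\le C_kM'_n\qquad\text{for every }k.$$

\emph{Step 3. The limit.} Choose $k_n$ with $\lambda^{k_n}$ comparable to $M_n$. Then $k_n\to\infty$. Along a further subsequence, $z_n\to z_\infty$, and the functions $\lambda^{-k_n}Y_n$ and $(\lambda')^{-k_n}Y'_n$ converge in $C^\infty$ to functions $Y$ and $Y'$. On the limit $V$ of the balls $V_n$, the function $Y$ is not constant, since $Y(z_\infty)=0$ and $\sup_V|Y|>0$.

Applying \eqref{asym} to $w_n=F_nx$ gives $Y'(\vp x)=\sigma(Y(x))$ for $x\in V$. There is an open set on which $dY\ne0$. The function $Y'$ is not constant on its image, so $dY'\ne0$ somewhere on that image. There $(Y,Y',\sigma)$ is a matching triple.
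\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Assume that (ii) fails. Let $\mathcal L(x)$ be the set of lines in $T_x^*M$ spanned by the differentials $dY(x)$ of matching triples at $x$. Triples can be pulled back and pushed forward by $(f,g)$, so $\mathcal L$ is invariant under $Df$.

The dimension of the span of $\mathcal L(x)$ attains its maximum on an open forward invariant set. By strong transitivity it is constant. It is positive by Lemma \ref{cyclemap} and Proposition \ref{triple}. The span is locally generated by differentials of smooth functions, so its annihilator is tangent to a smooth invariant foliation. Hence the dimension is $d$.

If each $\mathcal L(x)$ had exactly $d$ elements, they would define a smooth invariant $d$-web. So some $\mathcal L(x)$ has more than $d$ elements, and Lemma \ref{web} gives a triple in which $\sigma$ is a smooth diffeomorphism. Replacing $Y$ by $\sigma\circ Y$, we get a triple with $\sigma={\rm id}$.

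Now apply the same dimension argument to the triples with $\sigma={\rm id}$. Their differentials also span $T^*M$. So near some point there are a chart $\mathbf Y$ and a smooth map $\mathbf Y'$ with $\mathbf Y'\circ\vp=\mathbf Y$. By Sard's theorem $\mathbf Y'$ is a chart somewhere, and there $\vp$ is a smooth local diffeomorphism. The set of such points is open and invariant, so it is all of $M$. This proves (i).

Finally, let $M=\TT^2$ and suppose that (ii) holds. On a finite cover, the invariant foliation or web consists of one or two orientable foliations. The lifted leaves of an orientable foliation of a torus stay at bounded distance from lines of one fixed direction \cite[Proposition 4.A.2]{Potrie}. A lift of $f^2$ preserves each of the lifted foliations, and is at bounded distance from its linear part. So this linear part has a real eigendirection.
\end{proof}

\section{References}
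\begingroup
\renewcommand{\section}[2]{}
\endgroup
\end{document}
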